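\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{defi}[teo]{Definition}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathfrak h}
\newcommand{\F}{\mathcal F}
\newcommand{\Pw}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\title[Quasistatic debonding from an arbitrary stable state]{Quasistatic debonding from an arbitrary stable initial state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maggiorelli, Riva and Tolotti constructed energetic solutions of the quasistatic debonding model under the assumption that the boundary displacement extends to a function supported in the initially debonded region. We remove this assumption. For every Lipschitz domain, every non-negative absolutely continuous loading and every stable initial set, possibly empty, we obtain an irreversible, globally stable evolution of open sets which satisfies the energy balance. The power of the loading is the continuous extension of the expression used by those authors. We show that no extension is needed for loadings of class $C^{1,1}$ in time, and that without it existence fails for a loading of class $C^{1,\alpha}$ for all $\alpha<1$. We also prove the conjectured equivalence of the formulations by shapes and by displacements, and generic uniqueness under monotone loading. The main tool is a Carleson estimate, up to the fixed boundary, for outward minimisers of the Alt--Caffarelli functional.
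\end{abstract}

\maketitle
\tableofcontents

\renewcommand{\theequation}{I.\arabic{equation}}
\section*{Introduction}

In the energetic theory of rate-independent systems \cite{MR}, an evolution is described by a global stability condition and an energy balance. We consider such a description for an elastic membrane $\Omega\subseteq\R^d$ which is glued to a substrate and is slowly lifted to the height $w(t)\ge0$ along a part $\Gamma$ of its boundary. If the glue has failed on a set $A$, the stored energy is
\[
\mathcal E(t,A)=\min\Big\{\frac12\int_\Omega|\nabla v|^2dx:\ v=w(t)\text{ on }\Gamma,\ v=0\text{ a.e. outside }A\Big\}.
\]
Given the toughness $\kappa$ of the glue and an initial set $A_0$, one looks for a non-decreasing family of sets with
\begin{equation}\label{eq:intro}
\begin{cases}
\displaystyle\mathcal E(t,A(t))\le\mathcal E(t,B)+\int_{B\setminus A(t)}\kappa\,dx\qquad\text{for all }B\supseteq A(t),\\[3mm]
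\displaystyle\mathcal E(t,A(t))+\int_{A(t)\setminus A_0}\kappa\,dx=\mathcal E(0,A_0)+\int_0^tP(\tau)\,d\tau.
\end{cases}
\end{equation}
Formally, the power is $P=\int_\Gamma\dot w\,\partial_nu$, where $u(t)$ is the optimal displacement.

Bucur, Buttazzo and Lux \cite{BBL} solved a relaxation of \eqref{eq:intro} among capacitary measures. Maggiorelli, Riva and Tolotti \cite{MRT} recast the problem in terms of the one-phase Bernoulli functional \cite{AC,V} and solved it among open sets. Their main result \cite[Theorem 2.7]{MRT} requires that $w$ be bounded and that
\begin{equation}\label{eq:safe}
w=\overline w\text{ on }\Gamma\text{ for some }\overline w\in AC([0,T];H^1(\Omega))\text{ with }\overline w\ge0,\ \overline w=0\text{ outside }A_0.
\end{equation}
This excludes the initiation of debonding, as well as loadings which spread to a glued part of the boundary. Without \eqref{eq:safe}, they obtain a stable evolution but no energy balance \cite[Theorem 2.9]{MRT}. They recover the balance for positive and more regular data, conditionally on a global Lipschitz bound for a sequence of approximate solutions \cite[Proposition 2.10]{MRT}. They also prove the equivalence of their two notions of solution under \eqref{eq:safe}, and conjecture it in general. A later construction by Riva \cite{R}, through cohesive models, assumes that $A_0$ contains a neighbourhood of $\Gamma$.

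Here we determine what happens when \eqref{eq:safe} is dropped. In \cite{MRT} the power is $\int_\Omega\nabla u(t)\cdot\nabla\zeta\,dx$, where $\zeta\in H^1(\Omega)$ equals $\dot w(t)$ on $\Gamma$ and vanishes outside $A(t)$. The existence of such a $\zeta$ is part of their definition of solution. We prove that this expression is a continuous function of the velocity, and that $\dot w(t)$ always lies in the closure of its domain. The power is therefore defined for all data, and \emph{problem \eqref{eq:intro} always has a solution made of open sets} (Theorem \ref{thm:main}). The same theorem proves the conjectured equivalence. The function $\zeta$ itself exists under a mild condition on $w$, which covers both existence results of \cite{MRT} and all loadings of class $C^{1,1}$ in time (Theorem \ref{thm:strong}). For a certain loading which is smooth in space and of class $C^{1,\alpha}$ in time for all $\alpha<1$, it exists for no solution (Theorem \ref{thm:counter}). Thus the extension of the power cannot be avoided.

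The difficulty is to change the boundary value of a stable displacement $u$ by $\phi$ at a cost of order $\|\phi\|_{H^1}$, although the glued region may approach $\Gamma$ at every scale and $\nabla u$ may be unbounded. We do this with a cut-off function which separates $\{u=0\}$ from the region where $\nabla u$ is large, and whose gradient is a Carleson measure. It is built by a stopping-time argument of the kind used in the approximation of harmonic functions \cite{D2,Ga}. The packing estimate comes from Dahlberg's theorem on harmonic measure \cite{D1}. The time-discrete scheme and the use of Helly's theorem are taken from \cite{MRT}.

The counterexample needs a comparison principle valid for all energetic solutions, and this also yields generic uniqueness (Theorem \ref{thm:unique}). For the related, reversible, droplet model of \cite{FKP1}, comparison and uniqueness results for viscosity and Minimizing Movements solutions are proved in \cite{FKP2,CF}. The passage from ordering to generic uniqueness is known for the static Bernoulli problem, see \cite{FG} and the references there.

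\medskip
\noindent\textbf{Plan of the paper.} Section \ref{sec:prelim} contains notation and elementary facts. The notions of solution and the results are stated in Section \ref{sec:setting}. In Section \ref{sec:pairs} we prove the boundary estimate and construct the power. Section \ref{sec:evol} deals with the energy inequality implied by stability and with comparison. Solutions are constructed in Section \ref{sec:constr}, which ends with the counterexample.

\renewcommand{\theequation}{\thesection.\arabic{equation}}
\section{Notations and preliminaries}\label{sec:prelim}

Let $\Omega\subseteq\R^d$ be open, bounded, connected and Lipschitz, let $\Gamma\subseteq\partial\Omega$ be measurable with $\mathcal H^{d-1}(\Gamma)>0$, and let $\kappa\in L^\infty(\Omega)$ be non-negative. Inclusions and equalities between subsets of $\Omega$ are understood up to null sets. We write $\|\cdot\|$ and $\|\cdot\|_{1,1}$ for the norms of $H^1(\Omega)$ and $W^{1,1}(\Omega)$, and
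\[
\scal uv:=\int_\Omega\nabla u\cdot\nabla v\,dx,\quad D(u):=\tfrac12\scal uu,\quad\kappa(A):=\int_A\kappa\,dx,\quad\delta(x):=\dist(x,\partial\Omega).
\]
For $g\ge0$ we set $[\phi]_g:=(-g)\vee(\phi\wedge g)$. Recall that $\vee$ and $\wedge$ are continuous in $H^1(\Omega)$ and commute with traces. In Sections \ref{sec:prelim}--\ref{sec:pairs}, constants $C$ depend only on $\Omega$ and $\|\kappa\|_{L^\infty}$, unless otherwise stated. Later they may also depend on $\Gamma$ and $w$.

For a measurable set $A\subseteq\Omega$, let $H^1(\Omega,A)$ be the space of functions in $H^1(\Omega)$ which vanish a.e. outside $A$. As in \cite{MRT}, $H^1_{\Gamma,\eta}(\Omega)$ and $H^1_{\Gamma,\eta}(\Omega,A)$ are the subsets of $H^1(\Omega)$ and $H^1(\Omega,A)$ of functions equal to $\eta$ on $\Gamma$. The boundary data compatible with $A$ form the linear space
\[
V_A:=\{\eta\in H^1(\Omega):H^1_{\Gamma,\eta}(\Omega,A)\neq\emptyset\}=H^1(\Omega,A)+H^1_{\Gamma,0}(\Omega),
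\]
which need not be closed. For $\eta\in V_A$ we denote by $\h_{A,\eta}$ the unique minimiser of $D$ in $H^1_{\Gamma,\eta}(\Omega,A)$. It satisfies
\begin{equation}\label{eq:EL}
\scal{\h_{A,\eta}}{\varphi}=0\qquad\text{for all }\varphi\in H^1_{\Gamma,0}(\Omega,A).
\end{equation}

\subsection{Stable pairs}
For $\eta\in H^1(\Omega)$ and a measurable set $A$ we put
\begin{equation}\label{eq:F}
\F(\eta,A):=\inf\big\{D(v)+\kappa(\{v>0\}\setminus A):\ v\in H^1_{\Gamma,\eta}(\Omega)\big\}.
\end{equation}
The infimum is attained, by the direct method. If $\eta\ge0$, minimisers are non-negative, as one sees by comparing $v$ with $v^+$.

\begin{defi}
A pair $(u,A)$ is \emph{stable} if $u\in H^1(\Omega,A)$, $u\ge0$ and $D(u)=\F(u,A)$. The last condition is equivalent to
\begin{equation}\label{eq:S}
-\scal u\psi\le D(\psi)+\kappa(\{\psi>0\}\setminus A)\qquad\text{for all }\psi\in H^1_{\Gamma,0}(\Omega).
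\end{equation}
\end{defi}

If $(u,A)$ is stable, then $u=\h_{A,u}$, and $(u,A')$ is stable whenever $\{u>0\}\subseteq A'\subseteq A$. For $0\le\eta\in V_A$, the pair $(\h_{A,\eta},A)$ is stable if and only if $D(\h_{A,\eta})\le D(\h_{B,\eta})+\kappa(B\setminus A)$ for all $B\supseteq A$, as in \eqref{eq:intro}. Indeed, one takes $v=\h_{B,\eta}$ in one direction and $B=A\cup\{v>0\}$ in the other.

The next lemma is the classical interior estimate of \cite{AC}, see also \cite[Chapter 3]{V}. We recall the proof because we need its scale-invariant form.

\begin{lemma}\label{lem:interior}
If $(u,A)$ is stable, then $u$ is subharmonic and locally Lipschitz in $\Omega$, it is harmonic in $\{u>0\}$, and
\begin{equation}\label{eq:grad}
|\nabla u|\le C(1+u/\delta)\qquad\text{a.e. in }\Omega.
\end{equation}
\end{lemma}

\begin{proof}
For $0\le\psi\in C^\infty_c(\Omega)$ and $s>0$, stability gives $D(u)\le D((u-s\psi)^+)\le D(u-s\psi)$. Hence $\mu:=\Delta u\ge0$. If $2r\le\delta(x)$, then \eqref{eq:S} with $\psi=(2r-|\cdot-x|)^+$ gives $\mu(B_r(x))\le Cr^{d-1}$. The mean of $u$ over $\partial B_r(x)$ has derivative $c_dr^{1-d}\mu(B_r(x))$ in $r$, so the precise representative satisfies
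\[
0\le\frac1{|B_r|}\int_{B_r(x)}u\,dy-u(x)\le Cr\qquad\text{if }2r\le\delta(x).
\]
Thus $u$ is continuous, and by \eqref{eq:EL} it is harmonic in $\{u>0\}$. Let $u(x)>0$ and $r:=\delta(x)\wedge\dist(x,\{u=0\})$. Since $u$ is positive and harmonic in $B_r(x)$, we have $|\nabla u(x)|\le d\,u(x)/r$, which suffices if $r\ge\delta(x)/5$. Otherwise there is a zero $y$ of $u$ with $|x-y|=r$ and $\delta(y)\ge4r$, and $u(x)\le|B_r|^{-1}\int_{B_{2r}(y)}u\le Cr$. Finally, $\nabla u=0$ a.e. in $\{u=0\}$.
\end{proof}

\subsection{Two facts on Lipschitz domains}
Let $d\ge2$. Cubes $Q\subseteq\R^{d-1}$ are closed, with centre $y_Q$, side $\ell_Q$ and measure $|Q|=\ell_Q^{d-1}$, and $2Q$ is the concentric cube of double side. A \emph{chart} consists, after a rigid motion, of a Lipschitz function $\gamma\colon\R^{d-1}\to\R$ and a cube $Q_0$ of side $\ell_0$ with the following property. For $y\in2Q_0$ and $|s|\le3\ell_0$, the point $X(y,s):=(y,\gamma(y)+s)$ lies in $\Omega$ if and only if $s>0$, and in that case $s/C\le\delta(X(y,s))\le s$. We fix finitely many charts such that the open sets $X(\inter Q_0\times(-\ell_0,\ell_0))$ cover $\partial\Omega$.

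\begin{lemma}\label{lem:hardy}
For every $f\in W^{1,1}(\Omega)$ one has $|\{|f|>\delta\}|\le C\|f\|_{1,1}$.
\end{lemma}

\begin{proof}
In a chart, $f^*(y):=\operatorname{ess\,sup}_{0<s<\ell_0}|f(X(y,s))|$ satisfies $\int_{Q_0}f^*\le C\|f\|_{1,1}$, and $|f|>\delta$ at $X(y,s)$ forces $s\le Cf^*(y)$. Away from $\partial\Omega$ use Chebyshev's inequality. For $d=1$ use $\|f\|_{L^\infty}\le C\|f\|_{1,1}$.
\end{proof}

We shall use two classical results \cite{D1}, see also \cite{JK}. Let $U\subseteq\R^d$, $d\ge3$, be a bounded Lipschitz domain, with harmonic measure $\omega$ and Green function $G$ with pole at $p\in U$, and let $c_0\in(0,1)$. Then
\begin{align}
&\omega(B_s(\xi))\le Cs^{d-2}G(x)&&\text{if }\xi\in\partial U,\ x\in U,\ |x-\xi|\le s<s_0,\ \dist(x,\partial U)\ge c_0s,\label{eq:green}\\
&\mathcal H^{d-1}(N)\le C\omega(N)^\alpha&&\text{for all Borel sets }N\subseteq\partial U.\label{eq:Ainfty}
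\end{align}
Here $C,s_0,\alpha>0$ depend only on $d$, $c_0$, the Lipschitz character and diameter of $U$, and a lower bound for $\dist(p,\partial U)$.

\begin{lemma}\label{lem:dahlberg}
For $d\ge2$ and $L>0$ there is $c_*=c_*(d,L)>0$ with the following property. Let $g\colon\R^{d-1}\to\R$ be $L$-Lipschitz, let $Q$ be a cube of side $\ell$, and let $v$ be positive and harmonic in $U:=\{(y,g(y)+s):y\in\inter2Q,\ 0<s<2\ell\}$. Then the set
\[
N:=\Big\{y\in Q:\ \frac{v(y,g(y)+s)}s<c_*\frac{v(y_Q,g(y_Q)+\ell)}\ell\ \text{ for some }s\in(0,\ell]\Big\}
\]
has measure at most $|Q|/2$.
\end{lemma}

\begin{proof}
Adding a dummy variable, we may assume $d\ge3$. By scaling, let $\ell=1$ and $v(p)=1$, where $p:=(y_Q,g(y_Q)+1)$. The Lipschitz character of $U$, and all constants in this proof, depend only on $d$ and $L$. By Harnack's inequality and the maximum principle, $G\le Cv$ outside a small ball around $p$. Decrease $s_0$ so that the points $(y,g(y)+s)$ with $s<s_0$ lie outside this ball. For $y\in Q$ and $s_0\le s\le1$, Harnack's inequality bounds $v(y,g(y)+s)$ from below. Hence, if $c_*$ is small, only values $s<s_0$ occur in the definition of $N$.

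By \eqref{eq:green}, every point $\xi=(y,g(y))$ with $y\in N$ is then the centre of a ball with
\[
\omega(B_s(\xi))\le Cc_*s^{d-1}\le Cc_*\mathcal H^{d-1}(B_s(\xi)\cap\partial U).
\]
By Besicovitch's covering theorem, the graph of $g$ over $N$ has harmonic measure at most $Cc_*$. Now \eqref{eq:Ainfty} gives $|N|\le Cc_*^\alpha$, which is at most $1/2$ for small $c_*$.
\end{proof}

\section{Setting and main results}\label{sec:setting}

The data are a loading $w$ and an open set $A_0\subseteq\Omega$. Throughout the paper we assume
\begin{equation}\label{eq:data}
\begin{gathered}
w\in AC([0,T];H^1(\Omega)),\quad w\ge0,\qquad\kappa=0\text{ in }A_0,\quad\kappa>0\text{ a.e. outside }A_0,\\
w(0)\in V_{A_0}\quad\text{and}\quad(\h_{A_0,w(0)},A_0)\text{ is stable}.
\end{gathered}
\end{equation}
These are the standing assumptions of \cite{MRT}, without the boundedness of $w$. If $w(0)=0$, the second line holds for every $A_0$, including the empty set.

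\begin{defi}
A \emph{stable evolution} is a family of stable pairs $(u(t),A(t))$, $t\in[0,T]$, such that $u(t)=w(t)$ on $\Gamma$, $A(0)=A_0$, and $A(s)\subseteq A(t)$ for $s\le t$. Its total energy is $E(t):=D(u(t))+\kappa(A(t))$.
\end{defi}

Given a stable pair $(u,A)$ and $\phi\in V_A$, the power associated in \cite{MRT} with the velocity $\phi$ is
\begin{equation}\label{eq:power}
\Pw_u(\phi):=\scal u{\h_{A,\phi}}=\scal u\zeta\qquad\text{for any }\zeta\in H^1_{\Gamma,\phi}(\Omega,A),
\end{equation}
where the second equality follows from \eqref{eq:EL}. This functional is linear and vanishes on $H^1_{\Gamma,0}(\Omega)$.

\begin{prop}\label{prop:power}
Let $(u,A)$ be stable.
\begin{enumerate}
\item[(a)] One has $|\Pw_u(\phi)|\le C(1+\|u\|)\|\phi\|$ for all $\phi\in V_A$. Hence $\Pw_u$ has a unique continuous extension to the closure $\overline{V_A}$ in $H^1(\Omega)$.
\item[(b)] If $w$ is differentiable at $t\in(0,T)$ and $u=w(t)$ on $\Gamma$, then $\dot w(t)\in\overline{V_A}$, and the number $\Pw_u(\dot w(t))$ does not depend on $A$.
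\end{enumerate}
\end{prop}

Along any stable evolution we can thus define $P(t):=\Pw_{u(t)}(\dot w(t))$ for a.e. $t$, and Proposition \ref{prop:lower} shows that $P\in L^1(0,T)$. An explicit expression is given in \eqref{eq:Plimit}. When $\Gamma=\partial\Omega$, it reduces to (see Remark \ref{rmk:explicit})
\[
P(t)=\int_\Omega\nabla u(t)\cdot\nabla\dot w(t)\,dx+\int_\Omega\dot w(t)\,d\Delta u(t),
\]
where the measure $\Delta u(t)$ accounts for the reaction of the glue. Consider the conditions
\begin{align}
&E(t)=E(0)+\int_0^tP(\tau)\,d\tau&&\text{for all }t\in[0,T],\tag{EB}\label{EB}\\
&\dot w(t)\in V_{A(t)}&&\text{for a.e. }t\in[0,T].\tag{AD}\label{AD}
\end{align}

\begin{defi}
A family of open sets $A(t)$ with $w(t)\in V_{A(t)}$ is a \emph{generalised shape energetic solution} (generalised SES) if $(\h_{A(t),w(t)},A(t))$ is a stable evolution satisfying \eqref{EB}. A family of functions $u(t)\in H^1(\Omega)\cap C^0(\Omega)$ is a \emph{generalised displacement energetic solution} (generalised DES) if, with
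\[
A_{u(t)}:=A_0\cup\bigcup_{s\in[0,t]}\{u(s)>0\},
\]
$(u(t),A_{u(t)})$ is a stable evolution satisfying \eqref{EB}. If \eqref{AD} holds as well, we omit the word ``generalised''.
\end{defi}

By \eqref{eq:power}, SES and DES are exactly the solutions of \cite[Definitions 2.2 and 2.4]{MRT}. Our main result needs no assumption besides \eqref{eq:data}.

\begin{teo}\label{thm:main}
There exists a generalised DES. If $u$ is a generalised DES, then $t\mapsto A_{u(t)}$ is a generalised SES. Conversely, if $A$ is a generalised SES, then $u(t):=\h_{A(t),w(t)}$ is a generalised DES and $A(t)=A_{u(t)}$ for all $t$. In particular, the notions of SES and DES are always equivalent.
\end{teo}

The next two results describe the role of \eqref{AD}.

\begin{teo}\label{thm:strong}
Assume that for a.e. $t$ there exist non-negative functions $z_t\in H^1(\Omega,A_0)$ and $g_t\in H^1(\Omega)$ such that
\begin{equation}\label{eq:crit}
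|\dot w(t)|\le z_t+g_t\sqrt{w(t)}\qquad\text{on }\Gamma.
\end{equation}
Then every stable evolution satisfies \eqref{AD}, and so there exists a DES. Condition \eqref{eq:crit} holds in each of the following cases:
\begin{enumerate}
\item[(i)] assumption \eqref{eq:safe} is satisfied;
\item[(ii)] $\operatorname{ess\,inf}_\Gamma w(t)>0$ for a.e. $t$;
\item[(iii)] $w(t,x)=f(t)\eta(x)$, or $d=1$;
\item[(iv)] the trace of $w$ belongs to $C^{1,1}([0,T];L^\infty(\Gamma))$.
\end{enumerate}
\end{teo}

No integrability in time is required of $z_t$ and $g_t$. Case (i) recovers the existence result of \cite[Theorem 2.7]{MRT}. Case (ii) is \cite[Proposition 2.10]{MRT} without the conditional Lipschitz bound and without the $W^{2,p}$ regularity of $w$. Case (iv) is optimal in the H\"older scale:

\begin{teo}\label{thm:counter}
Let $d\ge2$, $\Omega=B_1$, $\Gamma=\partial\Omega$, $\kappa\equiv1$ and $A_0=\emptyset$. There is a loading $w\ge0$ with $w(0)=0$, which belongs to $C^{1,\alpha}([0,T];C^m(\overline\Omega))$ for all $\alpha\in(0,1)$ and $m\in\mathbb N$, such that every generalised SES satisfies $\dot w(t)\notin V_{A(t)}$ for a.e. $t$. In particular, there is no SES and no DES.
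\end{teo}

Solutions need not be unique, even for constant loadings \cite[Section 2.1]{MRT}. For a class of loadings which includes all non-decreasing ones, this is exceptional. Let $J$ be the set of $\beta>0$ such that $\beta w$ satisfies \eqref{eq:data}. It is an interval containing $(0,1]$, and $J=(0,\infty)$ if $w(0)=0$.

\begin{teo}\label{thm:unique}
Assume that $\dot w(t)\ge-c(t)w(t)$ on $\Gamma$ for a.e. $t$, where $0\le c\in L^1(0,T)$. Then, for all but countably many $\beta\in J$, any two generalised DES with loading $\beta w$ coincide outside a countable set of times.
\end{teo}

\section{Properties of stable pairs up to the boundary}\label{sec:pairs}

\subsection{A cut-off function adapted to the glued region}
The following proposition is the key estimate of the paper. Its constant does not depend on the boundary values of $u$.

\begin{prop}\label{prop:cutoff}
For every stable pair $(u,A)$ there is a locally Lipschitz function $\theta\colon\Omega\to[0,1]$ such that
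\begin{enumerate}
\item[(a)] $\theta=1$ on $\{u=0\}$, and $|\nabla u|\le C$ a.e. in $\{\theta>0\}$;
\item[(b)] $|\nabla\theta|\le C/\delta$ a.e. in $\Omega$;
\item[(c)] $\int_\Omega|f||\nabla\theta|\,dx\le C\|f\|_{1,1}$ for all $f\in W^{1,1}(\Omega)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let first $d=1$. If $u>0$ in $\Omega$, take $\theta\equiv0$. Otherwise $u$ is affine on each component of $\{u>0\}$ and vanishes at an endpoint of it lying in $\Omega$. Then $|u'|\le C$ by \eqref{eq:grad}, and we take $\theta\equiv1$.

Let now $d\ge2$. We work in a chart and set $m(y,s):=\log\big(1+u(X(y,s))/s\big)$ on $2Q_0\times(0,3\ell_0]$. By \eqref{eq:grad} we have $|\nabla m|\le C/s$, whence
\begin{equation}\label{eq:m}
|m(y,s)-m(z,r)|\le C_1\Big(\Big|\log\frac sr\Big|+\frac{|y-z|}{s\vee r}\Big).
\end{equation}
For a dyadic subcube $Q$ of $Q_0$ let $W_Q:=Q\times[\ell_Q/2,\ell_Q]$. We say that $Q$ is \emph{glued} if $m$ vanishes somewhere in $W_Q$, and \emph{high} if $m(y_Q,\ell_Q)\ge K$. The constant $K>C_1(\log3+\sqrt d)$ will be fixed in Step 1. By \eqref{eq:m}, no cube is both glued and high.

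\smallskip
\emph{Step 1: the glued subcubes of a high cube $Q$ cover at most half of $Q$.} Let $\ell:=\ell_Q$ and let $Z$ be the zero set of $m$ in $2Q\times(0,3\ell]$. By \eqref{eq:m}, every $(z,r)\in Z$ has $r<\ell/2$. We may assume that $Z$ is not empty, and we define
\[
h(y):=\sup_{(z,r)\in Z}\Big(r-\frac{|y-z|}{3\sqrt d}\Big)^+.
\]
This function is $1$-Lipschitz, $0\le h\le\ell/2$, and $h(z)\ge r$ for $(z,r)\in Z$. Hence $u$ is positive, and so harmonic, in the set $U$ of Lemma \ref{lem:dahlberg} associated with $g:=\gamma+h$. By \eqref{eq:m},
\begin{equation}\label{eq:top}
u(y_Q,g(y_Q)+\ell)\ge(e^{K-C_1}-1)\ell.
\end{equation}
Let $y$ belong to a glued subcube of $Q$. Then $|y-z|\le2\sqrt d\,r$ for some $(z,r)\in Z$, so $h(y)>0$. Choose now $(z,r)\in Z$ with $r-|y-z|/(3\sqrt d)>h(y)/2$. Then $|y-z|\le3\sqrt d\,r$ and $h(y)\le2r$. Thus \eqref{eq:m} gives $m(y,h(y)+r)\le C$, and so
\[
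u(y,g(y)+r)\le Cr,
\]
with $C$ independent of $K$. Comparing with \eqref{eq:top}, we can fix $K$ so large that every such $y$ belongs to the set $N$ of Lemma \ref{lem:dahlberg}. This proves the claim.

\smallskip
\emph{Step 2: stopping time.} We give each dyadic cube a state $\chi(Q)\in\{0,1\}$. Glued cubes have state $1$, high cubes have state $0$, and every other cube inherits the state of its parent. If $Q_0$ is neither glued nor high, its state is $0$. A \emph{switch} is a cube whose state differs from that of its parent.

A switch of state $0$ is high, and between two nested switches of state $0$ there is a glued cube. By Step 1, at least half of each switch of state $0$ is not covered by smaller ones. These uncovered parts are essentially disjoint, so the measures of the switches of state $0$ contained in a dyadic cube $R$ add up to at most $2|R|$. Along a chain of nested cubes the switches alternate between the two states. Therefore
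\begin{equation}\label{eq:switch}
\sum_{S\subseteq R,\ S\text{ switch}}|S|\le5|R|.
\end{equation}

Let $\mathcal B$ be the family of cubes $Q$ such that $W_Q$ meets a box $W_{Q'}$ with $\chi(Q')\ne\chi(Q)$. We claim that
\begin{equation}\label{eq:packing}
\sum_{Q\in\mathcal B,\ Q\subseteq R}|Q|\le C|R|\qquad\text{for every dyadic cube }R.
\end{equation}
Let $Q\subseteq R$ and $Q'$ be as above, so that $Q\cap Q'\neq\emptyset$ and $\ell_{Q'}/\ell_Q\in\{\frac12,1,2\}$. There is a cube $S$, equal either to $R$ or to a switch contained in $R$, which contains exactly one of $Q,Q'$. Indeed, otherwise both cubes would lie in $R$ and would have the same state. In all cases $\ell_Q\le2\ell_S$ and $Q$ meets $\partial S$. For fixed $S$ and $k\ge-1$, the dyadic cubes of side $2^{-k}\ell_S$ which meet $\partial S$ have total measure at most $C2^{-k}|S|$. Summing over $k$ and $S$ and using \eqref{eq:switch}, we get \eqref{eq:packing}.

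\smallskip
\emph{Step 3: the cut-off in a chart.} Let $Y$ be the union of the boxes $W_Q$ with $\chi(Q)=1$. On $Q_0\times(0,\ell_0]$ define
\[
\vartheta(y,s):=\Big(1-\frac4s\dist((y,s),Y)\Big)^+,
\]
with $\vartheta:=0$ if $Y$ is empty. Then $\vartheta=1$ where $m=0$, and $|\nabla\vartheta|\le5/s$. A box disjoint from $W_Q$ has distance at least $\ell_Q/4$ from it. So, if $\vartheta>0$ somewhere in $W_Q$, then $W_Q$ meets a box $W_{Q'}$ with $\chi(Q')=1$. Since $Q'$ is not high, \eqref{eq:m} gives $m\le K+C$ in $W_Q$, and \eqref{eq:grad} gives $|\nabla u|\le C$ in $X(W_Q)$. It also follows that $\nabla\vartheta=0$ a.e. outside the boxes $W_Q$ with $Q\in\mathcal B$.

Let $f\in W^{1,1}(\inter Q_0\times(0,\ell_0))$, let $f_Q$ be the mean of $|f|$ over $W_Q$, and let $\widehat R$ be the parent of $R$. Poincar\'e's inequality gives $|R||f_R-f_{\widehat R}|\le C\int_{W_R\cup W_{\widehat R}}|\nabla f|$. Writing $f_Q$ as a telescopic sum over the ancestors of $Q$ and using \eqref{eq:packing}, we find
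\[
\int|f||\nabla\vartheta|\le C\sum_{Q\in\mathcal B}|Q|f_Q\le C|Q_0|f_{Q_0}+C\sum_{R\ne Q_0}|f_R-f_{\widehat R}|\sum_{Q\in\mathcal B,\ Q\subseteq R}|Q|\le C\|f\|_{W^{1,1}}.
\]

\emph{Step 4: conclusion.} Let $\theta_i:=\vartheta\circ X^{-1}$ in the $i$-th chart, and let $\theta_0:=(1-u)^+$. Fix a smooth partition of unity $(\eta_i)$ on $\overline\Omega$, with $\eta_0\in C^\infty_c(\Omega)$ and the other functions subordinate to the charts. By \eqref{eq:grad}, $|\nabla u|\le C$ where $\eta_0\theta_0>0$. Hence $\theta:=\sum_i\eta_i\theta_i$ has the required properties.
\end{proof}

\subsection{Changing the boundary value}
Let $(u,A)$ be stable and let $\rho\in H^1(\Omega)$. The function $b:=\theta[\rho]_\delta$ satisfies $|b|\le\delta$ and
\[
|\nabla b|\le|\nabla\theta|\,(|\rho|\wedge\delta)+|\nabla\rho|+\mathbf 1_{\{|\rho|>\delta\}}.
\]
The first and third terms on the right are bounded by a constant, and their integrals are at most $C\|\rho\|_{1,1}$, by Proposition \ref{prop:cutoff} and Lemma \ref{lem:hardy}. In particular $b\in H^1_0(\Omega)$. Since $\nabla b=0$ a.e. in $\{\theta=0\}$ and $|\nabla u|\le C$ elsewhere, we obtain
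\begin{equation}\label{eq:b}
|\scal u{\theta[\rho]_\delta}|\le C\|\rho\|_{1,1},\qquad D(\theta[\rho]_\delta)\le C\big(\|\rho\|_{1,1}+\|\rho\|^2\big).
\end{equation}

\begin{prop}\label{prop:lift}
Let $(u,A)$ be stable. For every $\rho\in H^1(\Omega)$ there is $\psi\in\rho+H^1_0(\Omega)$ with
\begin{equation}\label{eq:lift}
|\scal u\psi|+D(\psi)+\kappa(\{\psi\ne0\}\setminus A)\le C(1+\|u\|+\|\rho\|)\|\rho\|.
\end{equation}
Consequently, for all $\zeta\in H^1(\Omega,A)$,
\begin{equation}\label{eq:master}
\F(u+\zeta+\rho,A)\le D(u)+\scal u\zeta+2D(\zeta)+C(1+\|u\|+\|\rho\|)\|\rho\|.
\end{equation}
\end{prop}

\begin{proof}
Take $\psi:=\rho-\theta[\rho]_\delta$. Outside $A$ we have $\theta=1$, so $\{\psi\ne0\}\setminus A\subseteq\{|\rho|>\delta\}$. Thus \eqref{eq:lift} follows from \eqref{eq:b} and Lemma \ref{lem:hardy}. For \eqref{eq:master}, use $u+\zeta+\psi$ as a competitor in \eqref{eq:F}, together with $D(\zeta+\psi)\le2D(\zeta)+2D(\psi)$.
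\end{proof}

\begin{lemma}\label{lem:flux}
Let $(u,A)$ be stable. If $\psi\in H^1_{\Gamma,0}(\Omega)$, $f\in H^1(\Omega)$ and $0\le\psi\le f$, then $-\scal u\psi\le C\|f\|_{1,1}$.
\end{lemma}

\begin{proof}
For $s>0$ write $s\psi=(s\psi)\wedge\delta+(s\psi-\delta)^+$. Since $u$ is subharmonic and $(1-\theta)[sf]_\delta\in H^1_{\Gamma,0}(\Omega,A)$, by \eqref{eq:EL} and \eqref{eq:b} we have
\[
-\scal u{(s\psi)\wedge\delta}\le-\scal u{[sf]_\delta}=-\scal u{\theta[sf]_\delta}\le Cs\|f\|_{1,1}.
\]
By \eqref{eq:S} and Lemma \ref{lem:hardy},
\[
-\scal u{(s\psi-\delta)^+}\le2s^2D(\psi)+C|\{sf>\delta\}|\le2s^2D(\psi)+Cs\|f\|_{1,1}.
\]
Add the two inequalities, divide by $s$ and let $s\to0$.
\end{proof}

\subsection{The power of the loading}

\begin{proof}[Proof of Proposition \ref{prop:power}]
(a) Let $\zeta\in H^1_{\Gamma,\phi}(\Omega,A)$ and $s\in\R$. Apply \eqref{eq:master} to $s\zeta$ and $\rho=-s\phi$. The left-hand side equals $\F(u,A)=D(u)$, so
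\[
0\le s\,\Pw_u(\phi)+C|s|(1+\|u\|)\|\phi\|+O(s^2).
\]
Divide by $|s|$ and let $s\to0$ from both sides.

(b) Extend $w$ constantly outside $[0,T]$ and set
\begin{equation}\label{eq:phin}
\phi_n(t):=n\big(w(t)-w(t-\tfrac1n)\big)^+-n\big(w(t)-w(t+\tfrac1n)\big)^+.
\end{equation}
Then $\phi_n(t)\to\dot w(t)$ in $H^1(\Omega)$, and $|\phi_n(t)|\le nw(t)$ because $w\ge0$. Hence $[\phi_n(t)]_{nu}$ equals $\phi_n(t)$ on $\Gamma$ and vanishes on $\{u=0\}$. So $\phi_n(t)\in V_A$ and
\begin{equation}\label{eq:Plimit}
\Pw_u(\dot w(t))=\lim_{n\to\infty}\scal u{[\phi_n(t)]_{nu}},
\end{equation}
where the right-hand side does not involve $A$.
\end{proof}

\begin{remark}\label{rmk:explicit}
Let $\mu:=\Delta u$. Lemma \ref{lem:flux}, with $\psi=\varphi|f|$ and cut-off functions $\varphi\uparrow1$, gives $\int_\Omega|f|\,d\mu\le C\|f\|_{1,1}$ for Lipschitz $f$. Thus $\mu(B_r\cap\Omega)\le Cr^{d-1}$ for all balls, including those which meet $\partial\Omega$, and every $\phi\in H^1(\Omega)$ defines by density an element of $L^1(\mu)$. The continuous functional $\scal u\phi+\int_\Omega\phi\,d\mu$ vanishes on $H^1_0(\Omega)$. On $H^1(\Omega,A)$ it reduces to $\scal u\phi$, because there $\int\varphi\phi\,d\mu=-\scal u{\varphi\phi}=0$ for all $\varphi\in C^1_c(\Omega)$. If $\Gamma=\partial\Omega$, it therefore coincides with $\Pw_u$ on $\overline{V_A}$.
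\end{remark}

The next lemma will give both inequalities in \eqref{EB}.

\begin{lemma}\label{lem:expansion}
Let $w$ be differentiable at $t\in(0,T)$, and let $(u,A)$ be stable with $u=w(t)$ on $\Gamma$. Let $(u_j,A_j)$ be stable pairs, let $u_j\to u$ and $q_j\to\dot w(t)$ in $H^1(\Omega)$, and let $h_j\to0$ be non-zero real numbers. Then
\[
\limsup_{j\to\infty}\frac{\F(u_j+h_jq_j,A_j)-D(u_j)-h_j\Pw_u(\dot w(t))}{|h_j|}\le0.
\]
\end{lemma}

\begin{proof}
Fix $n$, let $\phi:=\phi_n(t)$ be as in \eqref{eq:phin}, and set
\[
\zeta:=[\phi]_{nu},\qquad\zeta_j:=[\phi]_{nu_j}\in H^1(\Omega,A_j),\qquad\rho_j:=q_j-\phi+\zeta-\zeta_j.
\]
Then $\zeta_j\to\zeta$ and $\rho_j\to\dot w(t)-\phi$ in $H^1(\Omega)$. Moreover $\zeta_j+\rho_j=q_j$ on $\Gamma$, and $\scal{u_j}{\zeta_j}\to\Pw_u(\phi)$. Apply \eqref{eq:master} to $(u_j,A_j)$ with $h_j\zeta_j$ and $h_j\rho_j$. The upper limit in the statement is then at most
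\[
|\Pw_u(\phi-\dot w(t))|+C(1+\|u\|)\|\phi-\dot w(t)\|,
\]
which tends to zero as $n\to\infty$.
\end{proof}

\section{Properties of stable evolutions}\label{sec:evol}

If $(u,A)$ is stable and $u=w(t)$ on $\Gamma$ for some $t$, then $D(u)\le D(w(t))+\kappa(\Omega)$. By Poincar\'e's inequality,
\begin{equation}\label{eq:bound}
\|u\|\le C.
\end{equation}

\subsection{An energy inequality}
We obtain one half of the energy balance by differentiating the energy, in the spirit of \cite{DT}.

\begin{prop}\label{prop:lower}
For every stable evolution, $P\in L^1(0,T)$ and
\begin{equation}\label{eq:lower}
E(t)\ge E(0)+\int_0^tP(\tau)\,d\tau\qquad\text{for all }t\in[0,T].
\end{equation}
\end{prop}

\begin{proof}
Let $s<t$ and $\eps:=\|w(t)-w(s)\|$. The quantity $\F(\eta,A)+\kappa(A)$ is the infimum of $D(v)+\kappa(\{v>0\}\cup A)$, so it is non-decreasing in $A$. By stability, \eqref{eq:master} and \eqref{eq:bound},
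\begin{equation}\label{eq:back}
E(s)\le\F(w(s),A(t))+\kappa(A(t))\le E(t)+C\eps.
\end{equation}

We first check that $P$ is measurable. Let $\psi$ be given by Proposition \ref{prop:lift} for $(u(s),A(s))$ and $\rho=w(t)-w(s)$, and let $v:=u(s)+\psi$. Then $D(\psi)\le C\eps$ and $D(v)\le D(u(s))+C\eps$. Testing the stability at time $t$ with $(u(t)+v)/2$ gives
\[
D(u(t))\le\tfrac12D(u(t))+\tfrac12D(v)-\tfrac14D(v-u(t))+C\eps.
\]
Together with \eqref{eq:back}, this yields $D(u(t)-u(s))\le4\kappa(A(t)\setminus A(s))+C\eps$. So $u\colon[0,T]\to H^1(\Omega)$ is continuous outside the countable set of jumps of $\kappa(A(\cdot))$. By \eqref{eq:Plimit}, $P$ is measurable, and $|P|\le C\|\dot w\|$ by Proposition \ref{prop:power}.

By \eqref{eq:back}, the function $E(t)+C\int_0^t\|\dot w\|\,d\tau$ is non-decreasing. Hence $E$ is differentiable a.e. and $E(t)-E(0)\ge\int_0^t\dot E\,d\tau$. Let $E$ and $w$ be differentiable at $t\in(0,T)$. The first inequality in \eqref{eq:back} and Lemma \ref{lem:expansion}, applied to the constant sequence $(u(t),A(t))$, give
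\[
E(s)\le E(t)-(t-s)P(t)+o(t-s)\qquad\text{as }s\uparrow t.
\]
Thus $\dot E(t)\ge P(t)$, and \eqref{eq:lower} follows.
\end{proof}

With \eqref{eq:lower} available for all data, the argument of \cite[Lemma 2.6]{MRT} applies in general.

\begin{prop}\label{prop:equiv}
If a stable evolution satisfies \eqref{EB}, then $A(t)=A_{u(t)}$ for all $t$, and $u$ is a generalised DES.
\end{prop}

\begin{proof}
The functions $u(s)$ are continuous by Lemma \ref{lem:interior}. The union of open sets defining $A_{u(t)}$ reduces to a countable one, so $\{u(t)>0\}\subseteq A_{u(t)}\subseteq A(t)$. Hence $(u(t),A_{u(t)})$ is a stable evolution, and it has the same power by Proposition \ref{prop:power}(b). Applying \eqref{eq:lower} to it and subtracting \eqref{EB}, we get $\kappa(A(t)\setminus A_{u(t)})=0$. Since $\kappa>0$ a.e. outside $A_0$, the claim follows.
\end{proof}

\subsection{Comparison and generic uniqueness}

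\begin{prop}\label{prop:comparison}
Let $(u(t),A(t))$ be a stable evolution satisfying \eqref{EB}, and let $\lambda\in(0,1)$. Let $(H(t),B(t))$, $t\in[0,T]$, be pairs which are stable for the toughness $\lambda\kappa$, with $B$ non-decreasing and $A_0\subseteq B(0)$. Assume that, on $\Gamma$,
\[
w(t)\le H(t)\ \text{ for all }t,\qquad\dot w(t)\ge-c(t)H(t)\ \text{ for a.e. }t,
\]
where $0\le c\in L^1(0,T)$. Then $A(t)\subseteq B(t)$ for all $t$.
\end{prop}

\begin{proof}
We omit the time variable when it is fixed. Let $\tilde A:=A\cap B$ and $k:=\kappa(A\setminus B)$. Since $u\wedge H\in H^1_{\Gamma,w}(\Omega,\tilde A)$, we can define $\tilde u:=\h_{\tilde A,w}\ge0$.

\emph{Step 1: $(\tilde u,\tilde A)$ is a stable evolution.} Let $0\le v\in H^1_{\Gamma,w}(\Omega)$. Test the stability of $H$ with $v\vee H$. Since $D(v\wedge H)+D(v\vee H)=D(v)+D(H)$, we get $D(v\wedge H)\le D(v)+\lambda\kappa(\{v>0\}\setminus B)$. Repeating the argument with $v\wedge H$ and $u$ in place of $v$ and $H$, we find
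\[
D(\tilde u)\le D(v\wedge H\wedge u)\le D(v)+\lambda\kappa(\{v>0\}\setminus B)+\kappa\big((\{v>0\}\cap B)\setminus A\big).
\]
The right-hand side is at most $D(v)+\kappa(\{v>0\}\setminus\tilde A)$, which proves the claim. Let $\tilde E$ and $\tilde P$ be the energy and the power of this evolution, and let $z:=u-\tilde u$. The choice $v=u$ and \eqref{eq:EL} give
\begin{equation}\label{eq:gap}
D(z)=D(\tilde u)-D(u)\le\lambda k,\qquad E-\tilde E\ge(1-\lambda)k.
\end{equation}

\emph{Step 2: $P-\tilde P\le2ck$ for a.e. $t$.} By \eqref{eq:EL}, $\scal z\varphi=0$ for all $\varphi\in H^1_{\Gamma,0}(\Omega,\tilde A)$. The choice $\varphi=(\tilde u-u)^+$ shows that $z\ge0$. If $0\le\xi\in H^1(\Omega,B)$, the choice $\varphi=\xi\wedge nz$ shows that $\int_{\{\xi<nz\}}\nabla z\cdot\nabla\xi\,dx\le0$. Letting $n\to\infty$, we obtain $\scal z\xi\le0$.

With $\phi_n$ as in \eqref{eq:phin}, set $\zeta_n:=[\phi_n]_{n\tilde u}\vee(-cH)\in H^1(\Omega,\tilde A)$. On $\Gamma$ this function equals $\phi_n\vee(-cH)$. The latter converges in $H^1(\Omega)$ to $\dot w\vee(-cH)$, which equals $\dot w$ on $\Gamma$. Hence $P-\tilde P=\lim_n\scal z{\zeta_n}$. Take $\xi=\zeta_n+cH$, and use \eqref{eq:S} for $(H,B)$ together with \eqref{eq:gap}:
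\[
\scal z{\zeta_n}\le-c\scal Hz\le c\big(D(z)+\lambda\kappa(\{z>0\}\setminus B)\big)\le2ck.
\]

\emph{Step 3.} By \eqref{eq:gap}, \eqref{EB} and Proposition \ref{prop:lower} applied to $(\tilde u,\tilde A)$,
\[
(1-\lambda)k(t)\le E(t)-\tilde E(t)\le2\int_0^tc(\tau)k(\tau)\,d\tau.
\]
The function $k=\kappa(A)-\kappa(\tilde A)$ is bounded and measurable, so $k\equiv0$ by Gronwall's lemma. We conclude because $\kappa>0$ a.e. outside $A_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $\beta<\beta'$ belong to $J$, and let $u,u'$ be any generalised DES with loadings $\beta w,\beta'w$. The pairs $(\frac\beta{\beta'}u'(t),A_{u'(t)})$ are stable for the toughness $(\beta/\beta')^2\kappa$. By Proposition \ref{prop:comparison}, $A_{u(t)}\subseteq A_{u'(t)}$ for all $t$.

For each $\beta\in J$ choose a generalised SES $A^\beta$; its existence is proved in the next section. The function $\beta\mapsto\int_0^T|A^\beta(t)|\,dt$ is non-decreasing. Let $\beta$ be an interior point of $J$ where it is continuous. Any generalised SES $A$ with loading $\beta w$ lies between $A^{\beta-\eps}$ and $A^{\beta+\eps}$ for all small $\eps>0$, so $A(t)=A^\beta(t)$ for a.e. $t$. By monotonicity in time, equality holds at every $t\in(0,T)$ where $|A^\beta(\cdot)|$ is continuous. At such times the displacements agree as well.
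\end{proof}

\section{Construction of energetic solutions}\label{sec:constr}

We use the Minimizing Movements scheme of \cite{MRT}, starting directly from $A_0$. For $j\in\mathbb N$ let $\tau_j:=T/j$ and $t^j_i:=i\tau_j$. Set $(u^j_0,A^j_0):=(\h_{A_0,w(0)},A_0)$. For $i=1,\dots,j$, let $u^j_i$ be a minimiser for $\F(w(t^j_i),A^j_{i-1})$ and let $A^j_i:=A^j_{i-1}\cup\{u^j_i>0\}$. These pairs are stable, since for $v\in H^1_{\Gamma,w(t^j_i)}(\Omega)$ we have
\[
D(u^j_i)+\kappa(A^j_i)\le D(v)+\kappa(\{v>0\}\cup A^j_{i-1})\le D(v)+\kappa(\{v>0\}\cup A^j_i).
\]
For $t\in[0,T]$ let $\pi_j(t)=t^j_i$ be the largest node not exceeding $t$, and put $u^j(t):=u^j_i$ and $A^j(t):=A^j_i$.

Apply Helly's theorem to the monotone functions $t\mapsto\int_{A^j(t)}f\,dx$, with $f$ in a countable dense set of non-negative functions in $L^1(\Omega)$. We find a subsequence such that $\mathbf 1_{A^j(t)}\rightharpoonup\sigma(t)$ weakly$^*$ in $L^\infty(\Omega)$ for every $t$. The sets $A(t):=\{\sigma(t)=1\}$ are non-decreasing, and $A(0)=A_0$.

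\begin{prop}\label{prop:limit}
For every $t$ one has $w(t)\in V_{A(t)}$ and $u^j(t)\to u(t):=\h_{A(t),w(t)}$ strongly in $H^1(\Omega)$. The family $(u(t),A(t))$ is a stable evolution satisfying \eqref{EB}.
\end{prop}

\begin{proof}
Fix $t$. By \eqref{eq:bound}, any subsequence of $u^j(t)$ has a further subsequence converging weakly in $H^1(\Omega)$, and strongly in $L^2(\Omega)$, to some non-negative $u\in H^1_{\Gamma,w(t)}(\Omega)$. From $\int u^j(t)(1-\mathbf 1_{A^j(t)})\,dx=0$ we get $\int u(1-\sigma(t))\,dx=0$, so $u\in H^1(\Omega,A(t))$.

Let $v\in H^1_{\Gamma,w(t)}(\Omega)$. Set $\rho_j:=w(\pi_j(t))-w(t)$ and $v_j:=v+\rho_j-[\rho_j]_\delta$, so that $v_j=u^j(t)$ on $\Gamma$. By Lemma \ref{lem:hardy}, $|\{v_j\ne v\}|\to0$ and $v_j\to v$ in $H^1(\Omega)$. Testing the stability of $(u^j(t),A^j(t))$ with $v_j$, we obtain
\[
D(u)\le\limsup_jD(u^j(t))\le D(v)+\int_{\{v>0\}}\kappa(1-\sigma(t))\,dx\le D(v)+\kappa(\{v>0\}\setminus A(t)).
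\]
Hence $(u,A(t))$ is stable and $u=\h_{A(t),w(t)}$. The choice $v=u$ shows that the convergence is strong. Since the limit is identified, the whole sequence converges.

We turn to the energy balance. For $s\in[0,T)$ define
\[
q_j(s):=\frac{w(\pi_j(s)+\tau_j)-w(\pi_j(s))}{\tau_j},\qquad p_j(s):=\frac{\F\big(u^j(s)+\tau_jq_j(s),A^j(s)\big)-D(u^j(s))}{\tau_j}.
\]
By construction, $\tau_jp_j(s)$ is the increment of the discrete total energy over the step containing $s$. Therefore
\begin{equation}\label{eq:discrete}
D(u^j(t))+\kappa(A^j(t))=E(0)+\int_0^{\pi_j(t)}p_j(s)\,ds.
\end{equation}
We have $q_j\to\dot w$ a.e. and in $L^1(0,T;H^1(\Omega))$. By \eqref{eq:master} and \eqref{eq:bound}, $p_j\le C\|q_j\|$. By Lemma \ref{lem:expansion}, $\limsup_jp_j(s)\le P(s)$ for a.e. $s$. Fatou's lemma, applied to $(C\|q_j\|-p_j)\mathbf 1_{[0,\pi_j(t)]}$, allows us to pass to the limit in \eqref{eq:discrete}:
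\[
E(t)\le D(u(t))+\int_\Omega\kappa\,\sigma(t)\,dx\le E(0)+\int_0^tP(s)\,ds.
\]
The opposite inequality is Proposition \ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence follows from Propositions \ref{prop:limit} and \ref{prop:equiv}. If $u$ is a generalised DES, then $A_{u(t)}$ is open and $u(t)=\h_{A_{u(t)},w(t)}$, so $t\mapsto A_{u(t)}$ is a generalised SES. The converse is Proposition \ref{prop:equiv}. Both passages preserve \eqref{AD}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}
The proof rests on a weighted Caccioppoli inequality, in which the reaction of the glue is controlled by Lemma \ref{lem:flux}.

\begin{prop}\label{prop:extension}
Let $(u,A)$ be stable, and let $\phi,g\in H^1(\Omega)$ be non-negative with $\phi\le g\sqrt u$ on $\Gamma$. Then $H^1_{\Gamma,\phi}(\Omega,A)$ contains a non-negative function.
\end{prop}

\begin{proof}
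We may assume $g\ge1\vee\phi$. Then $a:=\phi/g$ belongs to $H^1(\Omega)$ and satisfies $0\le a\le1$, $a^2\le u$ on $\Gamma$, and $g|\nabla a|\le|\nabla\phi|+|\nabla g|$. For $\eps\in(0,1)$ set
\[
a_\eps:=\sqrt{a^2+\eps},\qquad b_\eps:=\frac{(a^2-u)^+}{a_\eps^2}\in H^1_{\Gamma,0}(\Omega),\qquad S:=\{u<a^2\}.
\]
Then $0\le b_\eps\le1$, and $b_\eps=0$ outside $S$. In $S$ we have $b_\eps=1-(u+\eps)/a_\eps^2$, so that
\begin{equation}\label{eq:beps}
\Big|\nabla b_\eps+\frac{\nabla u}{a_\eps^2}\Big|\le\frac{2|\nabla a|}{a_\eps}\qquad\text{a.e. in }S.
\end{equation}
Let $g_n:=g\wedge n$, and apply Lemma \ref{lem:flux} with $\psi=g_n^2b_\eps$ and $f=g_n^2$. By \eqref{eq:beps}, the finite quantity $I:=\int_Sg_n^2|\nabla u|^2a_\eps^{-2}\,dx$ satisfies
\[
I\le C\|g\|^2+2\int_S\frac{g_n|\nabla u|}{a_\eps}\big(g|\nabla a|+a_\eps|\nabla g|\big)\,dx\le C\|g\|^2+C\sqrt I\,(\|\phi\|+\|g\|).
\]
Letting $n\to\infty$, we see that $g|\nabla u|/a_\eps$ is bounded in $L^2(S)$, uniformly in $\eps$.

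The functions $\zeta_\eps:=\phi(1-b_\eps)$ equal $\phi$ on $\Gamma$ and satisfy $0\le\zeta_\eps\le\phi$. Since $\phi\le ga_\eps$, \eqref{eq:beps} gives
\[
|\nabla\zeta_\eps|\le|\nabla\phi|+\mathbf 1_S\,g|\nabla u|/a_\eps+2g|\nabla a|.
\]
So they are bounded in $H^1(\Omega)$. On $\{u=0\}$ we have $\zeta_\eps=ga\eps/(a^2+\eps)\to0$. Any weak limit point as $\eps\to0$ has the required properties.
\end{proof}

Assume \eqref{eq:crit} and consider a stable evolution. For a.e. $t$, Proposition \ref{prop:extension} with $\phi=(|\dot w(t)|-z_t)^+$ provides a non-negative $\zeta\in H^1(\Omega,A(t))$ such that $|\dot w(t)|\le\zeta+z_t$ on $\Gamma$. Then $[\dot w(t)]_{\zeta+z_t}\in H^1_{\Gamma,\dot w(t)}(\Omega,A(t))$, which proves \eqref{AD}. By Theorem \ref{thm:main}, a DES exists.

It remains to check the four cases. In case (i) take $z_t=|\dot{\overline w}(t)|$ and $g_t=0$. In the other cases we take $z_t=0$. In case (ii), $g_t$ is a multiple of $|\dot w(t)|$. In case (iii) we have $|\dot w(t)|\le C_tw(t)$ on $\Gamma$ for a.e. $t$, because the derivative of a non-negative function vanishes at its interior zeros. So $g_t=C_t(1+w(t))$ works.

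Case (iv) follows from Glaeser's inequality \cite{Gl}. Let $t\in(0,T)$ and $h_0:=t\wedge(T-t)$. For some constant $L$ and all $h\in(0,h_0]$ we have $0\le w(t\pm h)\le w(t)\pm h\dot w(t)+Lh^2$ on $\Gamma$. Hence $|\dot w(t)|\le w(t)/h+Lh$. Choosing $h=h_0\wedge\sqrt{w(t)}$ pointwise, or letting $h\to0$ where $w(t)=0$, we obtain \eqref{eq:crit} with $g_t=1+L+(1+w(t))/h_0$.\qed

\subsection{Proof of Theorem \ref{thm:counter}}
We use a loading which oscillates fast and with small amplitude. The debonded layer then stays too thin to carry an $H^1$ extension of the velocity.

Fix a non-zero function $\varphi\in C^\infty_c((\frac12,1))$ with $\varphi\ge0$ and $|\varphi'|\le1$. For $k\ge1$ let
\[
a_k(x):=2^{-k^2}\varphi(2^kx_1),\qquad\nu_k:=2^{k^2+k},\qquad a:=\sum_{k\ge1}a_k.
\]
The functions $a_k$ have disjoint supports, and $a$ is $1$-Lipschitz with $0\le a\le1/4$. For a constant $c_1=c_1(d)>0$ determined below, set
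\[
w(t,x):=c_1\sum_{k\ge1}a_k(x)^2\sin^2(\nu_kt).
\]
The norm of the $k$-th term in $C^{1,\alpha}([0,T];C^m(\overline\Omega))$ is at most $C_m2^{-(1-\alpha)k^2+(m+2)k}$, so $w$ has the stated regularity. Since $w(0)=0$, assumption \eqref{eq:data} holds. Let $A$ be any generalised SES.

\smallskip
\emph{Step 1: a barrier.} Let $\xi\in\partial B_1$ be such that $\eps:=a(\xi)^2>0$. Let $x_0:=(\frac12-\eps)\xi$ and $K:=\overline{B_{1/2}(x_0)}\subseteq\Omega$. Define $H:=0$ in $K$ and
\[
H(x):=c_2\int_{1/2}^{|x-x_0|}(2s)^{1-d}\,ds\qquad\text{outside }K.
\]
Then $\Delta H$ is $c_2$ times the surface measure of $\partial K$. For $\psi\in H^1_0(\Omega)$, the trace inequality in $K$ and the H\"older and Poincar\'e inequalities give
\[
-\scal H\psi=c_2\int_{\partial K}\psi\,d\mathcal H^{d-1}\le C_dc_2\|\psi^+\|_{W^{1,1}(K)}\le C_d'c_2\,|\{\psi>0\}\cap K|^{1/2}\|\nabla\psi\|_{L^2(\Omega)}.
\]
Choose $c_2:=1/C_d'$. By Young's inequality and \eqref{eq:S}, the pair $(H,\Omega\setminus K)$ is stable for the toughness $1/2$.

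For $x\in\partial B_1$ we have $|x-x_0|^2=(\frac12+\eps)^2+(\frac12-\eps)|x-\xi|^2$. Hence there is $c_1=c_1(d)>0$ such that
\[
H(x)\ge2c_1(\eps+|x-\xi|^2)\ge c_1a(x)^2\ge w(t,x)\qquad\text{on }\partial B_1.
\]
Since $H\ge2c_1\eps$ on $\partial B_1$ and $\dot w$ is bounded, we also have $\dot w\ge-cH$ there, for a constant $c$ depending on $\xi$. Proposition \ref{prop:comparison} gives $|A(t)\cap K|=0$ for all $t$. As $A(t)$ is open, it does not meet the interior of $K$. Therefore
\begin{equation}\label{eq:thin}
r\xi\notin A(t)\qquad\text{whenever }\xi\in\partial B_1,\ a(\xi)>0,\ 0<r<1-a(\xi)^2.
\end{equation}

\emph{Step 2: the velocity has no extension.} Suppose that $\zeta\in H^1_{\Gamma,\dot w(t)}(\Omega,A(t))$. By \eqref{eq:thin} and the Cauchy--Schwarz inequality, for a.e. $\xi\in\partial B_1$ with $a(\xi)>0$ we have
\[
\dot w(t,\xi)^2\le a(\xi)^2\int_{1-a(\xi)^2}^1|\nabla\zeta(r\xi)|^2\,dr.
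\]
Thus $\dot w(t)^2/a^2$ is integrable on $\partial B_1\cap\{a>0\}$. Its integral is
\[
c_1^2\sum_{k\ge1}\nu_k^2\sin^2(2\nu_kt)\int_{\partial B_1}a_k^2\,d\mathcal H^{d-1}\ge c_3\sum_{k\ge1}2^k\sin^2(2\nu_kt),
\]
with $c_3>0$. So $t$ belongs to the set $N:=\{t\in[0,T]:\sin(2\nu_kt)\to0\}$. The integrals $\int_N\sin^2(2\nu_kt)\,dt$ tend to $0$ by dominated convergence, and to $|N|/2$ by the Riemann--Lebesgue lemma. Hence $|N|=0$, and $\dot w(t)\notin V_{A(t)}$ for a.e. $t$.\qed

\end{document}
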